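\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{\!\!}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Druel's theorem on regular codimension two
foliations with numerically trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Druel described the regular codimension two foliations with numerically
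trivial canonical class on complex projective manifolds whose canonical class
is not nef. We give a short proof of this result. Using Bott's vanishing
argument and the flow of one vector field, we show directly that such a
foliation is everywhere transverse to an extremal contraction. We also recover
the singular version of the theorem and its application to Poisson manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Regular foliations with numerically trivial canonical class are the foliated
counterparts of the manifolds in the Beauville--Bogomolov decomposition theorem
\cite{Bea83}. Touzet classified those of codimension $1$ on compact K\"ahler
manifolds \cite{Tou08}, and Pereira and Touzet studied those whose second Chern
class also vanishes \cite{PT13}. In codimension $2$, Druel proved the following
(see \cite[Theorem 1.1]{Dru17}).

\begin{thm}[Druel]\label{thm:main}
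Let $\sG$ be a regular foliation of codimension $2$ with $K_\sG\equiv 0$ on a
complex projective manifold $X$. If $K_X$ is not nef, then there is a morphism
$\phi\colon X\to Y$ onto a complex projective manifold, of one of the following
types.
\begin{enumerate}[\rm (1)]
\item The morphism $\phi$ is the blow-up of a compact leaf of a regular
codimension $2$ foliation $\sG_Y$ with $K_{\sG_Y}\equiv 0$, and $\sG$ is the
pull-back of $\sG_Y$.
\item The morphism $\phi$ is a conic bundle. The foliation $\sG$ is transverse
to $\phi$ and projects onto a regular codimension $1$ foliation $\sG_Y$ with
$K_{\sG_Y}\equiv 0$. The discriminant locus is a possibly empty union of leaves
of $\sG_Y$.
\item The morphism $\phi$ is smooth of relative dimension $2$, $K_Y\equiv 0$,
and $\sG$ is a flat holomorphic connection on $\phi$.
\end{enumerate}
\end{thm}

\noindent Here \emph{transverse} means that $d_x\phi$ is injective on $\sG_x$
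for every $x\in X$. The statement in \cite{Dru17} asks this only for general $x$.

The purpose of this note is to give a simpler proof. As in \cite{Dru17}, we take
for $\phi$ the contraction of any $K_X$-negative extremal ray. The difficulty is
to control $\sG$ along the singular fibers of $\phi$, and we do so by means of
two observations.
\begin{itemize}
\item Every subvariety $W$ of a fiber satisfies $T_xW\cap\sG_x=0$ at its general
point (Lemma \ref{lemma:generic}). This is Bott's vanishing argument, carried out
in degree $\dim W$.
\item At a general point of a component of a fiber, the kernel of $d\phi$ on $\sG$
cannot be a line (Proposition \ref{prop:criterion}). Such a line would be spanned
by a vector field whose flow preserves the fiber, contrary to the first
observation.
\end{itemize}
These give transversality at once for blow-ups and for all fibers of a conic
bundle, double lines included. For fibrations in surfaces they give it outside
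codimension $2$, and the theorems of Hartogs and Reeb then finish the proof.

The only earlier proof that we know of is the original one. There,
projectability is obtained from an existence theorem for rational curves tangent
to a foliation and a study of vector fields on rational surfaces
\cite[4.1--4.3]{Dru17}. Blow-ups and conic bundles are treated separately, using
the normal bundles of the fibers and the singularities of the discriminant
\cite[4.6--4.8]{Dru17}. For conic bundles, this shows that $\sG_Y$ is regular
outside codimension $3$. The remaining singularities are excluded by a theorem of
Loray, Pereira and Touzet on singular foliations and by a second extremal
contraction \cite[Section 5]{Dru17}. Our proof of Theorem \ref{thm:main} needs
none of these steps, nor the computation of the top direct image of $\omega_X$
used in \cite[4.9]{Dru17}. We keep the general facts on contractions recalled in
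\ref{say:contractions}, which do not involve foliations, and Druel's bound on the
dimension of the fibers, which we reprove.

The argument applies equally in the presence of a small singular set. Combined
with the theorem of Loray, Pereira and Touzet, it therefore also gives
\cite[Theorem 7.7]{Dru17}.

\begin{thm}[Druel]\label{thm:singular}
Let $\sG$ be a foliation of codimension $q\le 2$ with $K_\sG\equiv 0$ on a
complex projective manifold. If its singular locus has codimension at least
$q+2$, then $\sG$ is regular.
\end{thm}

\noindent Theorems \ref{thm:main} and \ref{thm:singular} together contain
\cite[Theorem 5.2]{Dru17}, the singular form of Theorem \ref{thm:main}. The
result on foliations of rank at most $3$ in \cite[Theorem 1.2]{Dru17} is
independent of these statements and is not discussed here.

\medskip

\noindent{\bf Outline of the paper.}
Section 2 fixes the setting and states the facts on contractions that we use.
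Section 3 contains the consequences of Bott's argument. In Section 4 we prove the
transversality criterion and apply it. Theorem \ref{thm:main} is deduced in
Section 5. Section 6 contains the proof of Theorem \ref{thm:singular} and the
application to Poisson manifolds.

\medskip

\noindent{\bf Notation and global conventions.}
The ground field is $\mathbb{C}$. Manifolds are connected, subvarieties are closed
and irreducible, and $\dim\emptyset=-\infty$. If $\sV$ is a vector bundle, then
$\sV_x$ is its fiber at $x$. Leaves and flows are taken in the Euclidean topology.

\section{Foliations and contractions}

\begin{say}[Foliations]\label{say:foliations}
A \emph{foliation} of rank $r$ and codimension $q=\dim X-r$ on a projective
manifold $X$ is a saturated involutive subsheaf $\sG\subset T_X$ of rank $r$.
Its canonical class is defined by $\sO_X(-K_\sG)\cong\det\sG$. Its
\emph{singular locus} $Z(\sG)$ is the set where $\sG$ is not a subbundle, and
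$\sG$ is \emph{regular} if this set is empty. We write
$\sN^*\subset\Omega^1_X$ for the annihilator of $\sG$, so that
$\det\sN^*\cong\omega_X\otimes\det\sG$.

The inclusion $\sG\subset T_X$ defines the \emph{$r$-field}
$v\in H^0\big(X,\wedge^rT_X\otimes(\det\sG)^*\big)$ of $\sG$. Its zero set is
$Z(\sG)$. Indeed, $v$ is nonzero outside $Z(\sG)$. Conversely, $v$ is everywhere
decomposable, so it defines a subbundle of $T_X$ wherever it is nonzero. This
subbundle agrees with $\sG$ generically, hence everywhere, as both are saturated.
\end{say}

\begin{say}[Fano-Mori contractions]\label{say:contractions}
Let $X$ be a projective manifold with $K_X$ not nef. By the cone and contraction
theorems \cite[Theorem 3.7]{KM98}, there is a $K_X$-negative extremal ray and a
contraction $\phi\colon X\to Y$ of this ray. The variety $Y$ is normal and
projective, its Picard number is smaller than that of $X$, $\phi_*\sO_X=\sO_Y$,
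and $-K_X$ is $\phi$-ample. We use the following facts.
\begin{enumerate}
\item[(C1)] A numerically trivial line bundle on $X$ is the pull-back of a line
bundle on $Y$ \cite[Theorem 3.7]{KM98}.
\item[(C2)] We have $R^i\phi_*\omega_X=0$ for $i>\dim X-\dim Y$
\cite[Theorem 2.1]{Kol86}.
\item[(C3)] If all fibers have dimension at most $1$, then $Y$ is smooth, and
$\phi$ is either the blow-up of a codimension $2$ submanifold or a conic bundle
(\cite{And85}, \cite[Theorem 1.2]{Wis91}). In the latter case the
scheme-theoretic fibers are plane conics.
\end{enumerate}
\end{say}

\begin{setup}\label{setup}
Throughout Sections 3 and 4, $\phi\colon X\to Y$ is as in
\ref{say:contractions}, and $\sG$ is a foliation of rank $r$ and codimension $q$
on $X$ with $K_\sG\equiv 0$. We assume that $Z:=Z(\sG)$ has codimension at least
$q+2$, that is, $\dim Z\le r-2$, and we put $X^\circ:=X\setminus Z$. For Theorem
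\ref{thm:main}, the reader may take $Z=\emptyset$.

By (C1), $\det\sG\cong\phi^*\sL$ for a line bundle $\sL$, which is numerically
trivial because $\phi$ is surjective. Since $\phi_*\sO_X=\sO_Y$, there is a
unique $v_Y\in H^0(Y,\wedge^rT_Y\otimes\sL^*)$ such that, over the smooth locus
of $Y$,
\begin{equation}\label{eq:vY}
(\wedge^r d\phi)(v)=\phi^*v_Y.
\end{equation}
\end{setup}

\section{The Bott class and applications}

Let $c\in H^1(X,\Omega^1_X)$ be the first Chern class of
$\det\sN^*\cong\omega_X\otimes\phi^*\sL$, normalized so that it is represented by
the logarithmic derivatives of transition functions. Let $W$ be a
$k$-dimensional subvariety of a fiber of $\phi$, and let
$\nu\colon\widehat W\to W\subset X$ be a resolution. Since $(-K_X)^k\cdot W>0$,
we have
\begin{equation}\label{eq:positive}
\nu^*c^k\neq 0\quad\text{in}\quad H^k\big(\widehat W,\Omega^k_{\widehat W}\big).
\end{equation}
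We compare this with the following classical fact (see \cite{BB70}).

\begin{lemma}\label{lemma:bott}
The class $c_{|X^\circ}$ is the image of a class $\alpha\in H^1(X^\circ,\sN^*)$.
\end{lemma}

\begin{proof}
Cover $X^\circ$ by affine open sets $U_i$ on which $\sN^*$ is free, and let
$\omega_i$ be the wedge product of a basis. As $\sG$ is involutive,
$d\omega_i=\eta_i\wedge\omega_i$ for some $1$-form $\eta_i$ on $U_i$.
Write $\omega_i=g_{ij}\omega_j$. Differentiating gives
$(d\log g_{ij}+\eta_j-\eta_i)\wedge\omega_i=0$. Hence the cocycle
$d\log g_{ij}+\eta_j-\eta_i$, which represents $c_{|X^\circ}$, takes values in
$\sN^*$.
\end{proof}

Next comes the first observation of the introduction. For curves it is well known
(see \cite[Lemma 3.2]{Dru17} and \cite[Section 2.2]{DPPT26}). The idea of pulling
back a power of $\alpha$ to $\widehat W$ is taken from
\cite[Lemma 3.8 and Proposition 4.9]{Dru17}, where it is used with $\dim W=q$ for
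other purposes.

\begin{lemma}\label{lemma:generic}
Let $W$ be a subvariety of a fiber of $\phi$, disjoint from $Z$. Then
$T_xW\cap\sG_x=0$ for general $x\in W$.
\end{lemma}

\begin{proof}
Set $k:=\dim W$. The nonzero class $\nu^*c^k$ is the image of
$\nu^*\alpha^k\in H^k(\widehat W,\wedge^k\nu^*\sN^*)$. So the map of sheaves
$\wedge^k\nu^*\sN^*\to\Omega^k_{\widehat W}$ is nonzero. This means that
$\sN^*_x\to T_x^*W$ is onto for general $x\in W$, which is the assertion.
\end{proof}

The next lemma is due to Druel \cite[Lemma 3.8]{Dru17}. We follow his argument.

\begin{lemma}\label{lemma:dimension}
Either all fibers of $\phi$ have dimension less than $q$, or $\dim Y=r$ and all
fibers have pure dimension $q$.
\end{lemma}

\begin{proof}
For a vector bundle $\sV$ on $X$, the groups $H^i_Z(X,\sV)$ vanish for $i\le q+1$
by the depth criterion \cite[Section 3]{Har67}. Thus
$H^i(X,\sV)\to H^i(X^\circ,\sV)$ is bijective for $i\le q$ and injective for
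$i=q+1$. Now $\alpha^{q+1}=0$ because $\sN^*$ has rank $q$, and hence
$c^{q+1}=0$. Likewise, $\alpha^q$ extends to a class
$\beta\in H^q(X,\det\sN^*)$ whose image in $H^q(X,\Omega^q_X)$ is $c^q$.

By \eqref{eq:positive}, no fiber has dimension greater than $q$. Suppose that
$\phi^{-1}(y)$ has dimension $q$. By \eqref{eq:positive} again, $c^q$ is nonzero
on the preimage of every neighborhood of $y$, and therefore so is $\beta$. Thus
$R^q\phi_*\det\sN^*\cong R^q\phi_*\omega_X\otimes\sL$ is nonzero, and (C2) gives
$\dim X-\dim Y\ge q$. The lemma follows, since every component of a fiber has
dimension at least $\dim X-\dim Y$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{lemma:generic} uses only that $W$ avoids $Z$ and that
$K_\sG-K_X$ is ample on $W$. Applied to a smooth fiber, it shows that
\cite[Proposition 4.1]{Dru17} holds with no bound on the relative dimension. In
\cite[Remark 4.5]{Dru17} this extension was conditional.
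\end{rem}

\section{Transverse foliations under Fano-Mori contractions}

The following criterion is the main step. In its proof, $v$ is viewed as a Nambu
bracket and $\xi$ is one of its Hamiltonian vector fields (see \cite{Tak94}); no
result from that theory is needed.

\begin{prop}\label{prop:criterion}
Let $y\notin\phi(Z)$ be a smooth point of $Y$, and let $W$ be an irreducible
component of $\phi^{-1}(y)$. Suppose that $\dim\ker d_x\phi\le\dim W+1$ for
general $x\in W$. Then $v_Y(y)\ne 0$, and $d_z\phi$ is injective on $\sG_z$ for
every $z\in\phi^{-1}(y)$.
\end{prop}

\begin{proof}
By \eqref{eq:vY}, the second assertion follows from the first. We may assume
$r\ge 1$. Let $x\in W$ be general. Near $x$, the set $\phi^{-1}(y)$ coincides with
$W$ and is a manifold. The subspace $T_xW\subset\ker d_x\phi$ has codimension at
most $1$, and it meets $\sG_x$ trivially by Lemma \ref{lemma:generic}. So $d_x\phi$
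has rank at least $r-1$ on $\sG_x$.

Trivialize $\sL$ near $y$, and choose functions $h_1,\dots,h_{r-1}$ near $y$ such
that the forms $\phi^*dh_i$ are linearly independent on $\sG_x$. Consider the
vector fields
\[
\xi:=v(\phi^*dh_1,\dots,\phi^*dh_{r-1},\,\cdot\,)
\quad\text{and}\quad
\xi_Y:=v_Y(dh_1,\dots,dh_{r-1},\,\cdot\,).
\]
Since $v(x)$ spans $\wedge^r\sG_x$, the vector $\xi(x)$ is a nonzero element of
$\sG_x$. By \eqref{eq:vY}, $\xi$ is a lift of $\xi_Y$.

Suppose that $v_Y(y)=0$. Then $\xi_Y(y)=0$, so the integral curve of $\xi$ through
$x$ projects to the constant curve at $y$. It therefore lies in $W$ near $x$.
This gives $\xi(x)\in T_xW\cap\sG_x=0$, a contradiction.
\end{proof}

We first apply the criterion to blow-ups and conic bundles, simultaneously.

\begin{prop}\label{prop:curves}
Suppose that all fibers of $\phi$ have dimension at most $1$. Then $Y$ is smooth
and carries a foliation $\sG_Y$ of rank $r$, with $K_{\sG_Y}\equiv 0$ and
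$Z(\sG_Y)=\phi(Z)$, such that $d\phi$ induces an isomorphism
$\sG\cong\phi^*\sG_Y$ over $Y\setminus\phi(Z)$. If $Z=\emptyset$, then the set
$\Delta$ of critical values of $\phi$ is a union of leaves of $\sG_Y$.
\end{prop}

\begin{proof}
By (C3), $Y$ is smooth and each scheme-theoretic fiber is a reduced point, a
smooth rational curve or a plane conic. The Zariski tangent space of the fiber at
$x$ is $\ker d_x\phi$, so Proposition \ref{prop:criterion} applies to every
$y\notin\phi(Z)$. As $v$ vanishes on $Z$, the zero set of $v_Y$ is exactly
$\phi(Z)$.

By \eqref{eq:vY}, $v_Y$ is decomposable. Over $Y\setminus\phi(Z)$ it thus defines
a subbundle $\sG_Y\subset T_Y$ with $\det\sG_Y\cong\sL$, and $d\phi$ identifies
$\sG$ with $\phi^*\sG_Y$. In particular, local sections of $\sG_Y$ lift to
sections of $\sG$. The bracket of two lifts is a lift of the bracket, so $\sG_Y$ is
involutive. We extend it to a foliation on $Y$. Lemma \ref{lemma:dimension} gives
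$\dim Y\ge r$, so $\phi(Z)$ has codimension at least $2$. Hence
$\det\sG_Y\cong\sL$ on all of $Y$, and $v_Y$ is the $r$-field of $\sG_Y$. It
follows that $K_{\sG_Y}\equiv 0$ and $Z(\sG_Y)=\phi(Z)$.

Suppose that $Z=\emptyset$, and let $x$ be a critical point of $\phi$. Take a local
frame of $\sG_Y$ at $\phi(x)$ and lift it to $\sG$. The local flows of these
vector fields are local biholomorphisms compatible with $\phi$. So they move $x$
through critical points, while $\phi(x)$ sweeps out a neighborhood in its leaf.
Thus $\Delta$ meets each leaf in an open subset. Since $\phi$ is proper, $\Delta$
is also closed, and the last assertion follows.
\end{proof}

We now turn to the second alternative of Lemma \ref{lemma:dimension}. The use of
Reeb stability at the end of the proof is standard; compare
\cite[Corollary 2.11]{Hor07}.

\begin{prop}\label{prop:connection}
Suppose that $\dim Y=r$ and that all fibers of $\phi$ have pure dimension $q$. Then
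$Z=\emptyset$, both $Y$ and $\phi$ are smooth, $T_X=T_{X/Y}\oplus\sG$, and
$K_Y\equiv 0$.
\end{prop}

\begin{proof}
Let $B\subset Y$ be the union of the singular locus of $Y$, of $\phi(Z)$, and of
the closure of the image of $\{x\in X\mid\operatorname{rank}d_x\phi\le r-2\}$. By
the normality of $Y$ and Sard's theorem \cite[Proposition III.10.6]{Har77}, we have
$\dim B\le r-2$. Since $\phi$ is equidimensional, $\phi^{-1}(B)$ has codimension
at least $2$ in $X$.

Outside $\phi^{-1}(B)$ we have $\dim\ker d_x\phi\le q+1$. By Proposition
\ref{prop:criterion}, $d\phi\colon\sG\to\phi^*T_Y$ is an isomorphism there, and so
$T_X=\ker d\phi\oplus\sG$ there. By Hartogs' theorem, the projection onto $\sG$
extends to an idempotent endomorphism of $T_X$. Its image and its kernel $\sE$
are complementary subbundles. The image equals $\sG$, as both are saturated and
they agree generically. Hence $Z=\emptyset$ and $T_X=\sE\oplus\sG$.

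On a dense open set, and therefore everywhere, $\sE$ is involutive and
annihilates the functions pulled back from $Y$. So $\sE$ is a regular foliation
of rank $q$, and each reduced fiber $F$ of $\phi$ is a union of leaves of $\sE$.
As $\dim F=q$, in a foliated chart $F$ is the product of a plaque with a discrete
set. Being connected, $F$ is thus a single compact leaf. Moreover,
$-K_F\equiv -{K_X}_{|F}$ is ample because $K_\sG\equiv 0$. It follows that $F$ is
simply connected. (We need only $q\le 2$, where $F$ is $\mathbb{P}^1$ or a del
Pezzo surface, hence rational. For arbitrary $q$, see
\cite[Chapters 4 and 5]{Deb01}.)

By Reeb stability \cite[Section 2.3]{MM03}, the simply connected compact leaf $F$
has an open neighborhood $V$ with a proper holomorphic submersion $V\to D$ onto a
small transversal ball, whose fibers are leaves of $\sE$. These leaves are fibers
of the proper map $\phi$, so $V=\phi^{-1}(U)$ with $U\subset Y$ open. Both $U$ and
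$D$ are the quotient of $V$ by the leaves, endowed with the direct image of
$\sO_V$. Hence $\phi_{|V}$ identifies with $V\to D$. This proves that $Y$ and
$\phi$ are smooth and that $\sE=T_{X/Y}$. Finally, $\phi^*T_Y\cong\sG$ gives
$K_Y\equiv 0$.
\end{proof}

\section{Regular foliations of codimension 2}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi\colon X\to Y$ be a contraction as in \ref{say:contractions}. We are in
Setup \ref{setup} with $q=2$ and $Z=\emptyset$. If some fiber has dimension at
least $2$, then Lemma \ref{lemma:dimension} and Proposition
\ref{prop:connection} give (3), since an involutive complement to $T_{X/Y}$ is a
flat holomorphic connection.

Otherwise, Proposition \ref{prop:curves} shows that $\sG$ is transverse to $\phi$
and projects onto a regular foliation $\sG_Y$ of rank $\dim X-2$ with
$K_{\sG_Y}\equiv 0$, and that $\Delta$ is a union of leaves. By (C3) there are two
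cases. If $\phi$ is a conic bundle, then $\sG_Y$ has codimension $1$ and $\Delta$
is the discriminant locus, which gives (2). If $\phi$ is a blow-up, then $\sG_Y$
has codimension $2$, its pull-back is $\sG$, and $\Delta$ is the center. The center
is a connected compact manifold of dimension $\dim X-2$, so it is a single leaf.
This gives (1).
\end{proof}

\section{Singular foliations and Poisson manifolds}

The deductions in this section follow \cite[Sections 5 and 7]{Dru17}. They use one
more result, due to Loray, Pereira and Touzet \cite[Theorem 1]{LPT18}: a projective
manifold carrying a foliation $\sG$ with $K_\sG\equiv 0$ and
$Z(\sG)\neq\emptyset$ is uniruled.

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let $X$ be the ambient manifold and $r$ the rank of $\sG$. The hypothesis on
$Z:=Z(\sG)$ reads $\dim Z\le r-2$. We argue by induction on the Picard number of
$X$. If $K_X$ is nef, then $X$ is not uniruled, and so $Z=\emptyset$.

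Otherwise we are in Setup \ref{setup}. By Lemma \ref{lemma:dimension} and
Proposition \ref{prop:connection}, we may assume that all fibers of $\phi$ have
dimension at most $q-1\le 1$. The foliation $\sG_Y$ of Proposition
\ref{prop:curves} has rank $r$, codimension at most $2$ and numerically trivial
canonical class, and its singular locus $\phi(Z)$ has dimension at most $r-2$. By
induction $\phi(Z)$ is empty, and hence so is $Z$.
\end{proof}

We recover the case of Beauville's generalized Bondal conjecture
\cite[Conjecture 5]{Bea11} established in \cite[Theorem 1.3]{Dru17}.

\begin{cor}[Druel]
Let $\tau$ be a holomorphic Poisson structure of generic rank $r\ge\dim X-2$ on a
projective manifold $X$. The set $S$ where $\tau$ has rank less than $r$ is either
empty or of dimension at least $r-1$.
\end{cor}

\begin{proof}
Write $r=2k$, so that $S$ is the zero set of $\tau^k\in H^0(X,\wedge^rT_X)$.
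Suppose that $\dim S\le r-2$. Let $\sG$ be the foliation whose leaves in
$X\setminus S$ are the symplectic leaves of $\tau$. The section $\tau^k$
trivializes $\det\sG$ outside $S$, hence on $X$. So $K_\sG\sim 0$, the $r$-field
of $\sG$ is $\tau^k$, and $Z(\sG)=S$. By Theorem \ref{thm:singular}, $S$ is empty.
\end{proof}

\end{document}
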